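\documentclass[aps,prd,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}
\def\eq#1{(\ref{#1})}
\def\la{\langle}
\def\ra{\rangle}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\sign{\mathop{\rm sign}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\dett{\mathop{{\rm det}_2}\nolimits}
\def\ord#1{{\cal O}(#1)}
\def\cN{{\cal N}}
\def\cM{{\cal M}}

\begin{document}
\title{Quantized Time Arrow in Harmonic Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long time limit is determined for a finite harmonic system coupled to an infinite environment with integrable memory, part of which obeys initial and the rest final conditions. The induced time arrow is an integer, the winding number of the inverse Green-function, and it fixes how many boundary conditions the system must receive in the past and in the future. A necessary and sufficient condition is derived for the response to remain bounded. For a single oscillator every odd winding number occurs, but only $\pm1$ is compatible with a bounded response. An arbitrarily weak, off-resonant backward component can remove the time arrow although all poles of the Green-function stay in the lower half-plane. The exact coupling strength is found below which two mirror systems can keep opposite arrows indefinitely. In the quantum case the free energy of the two-time ensemble is calculated, and the reversal of the time arrow is shown to be a phase transition.
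\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A damped oscillator can be followed for an arbitrarily long time from its initial data, whereas its reconstruction from final data amplifies errors exponentially. The equations of the oscillator and its bath have no such preference. It arises because the bath was prepared in the past. Which direction is preferred if one part of the bath is prepared in the past and another in the future?

Polonyi \cite{arrow} raised this question for an oscillator in a harmonic environment \cite{ullersma,caldeira}. He observed that the orientation of time is governed by the difference $\rho_+-\rho_-$ of the spectral functions of the two parts, and decoherence by their sum. He also proposed that the time arrow appears in the manner of an ordered phase, but left open whether there is a genuine phase transition. His Green-function rests on an $i\epsilon$ prescription and was not shown to be the limit of the mixed boundary value problem on a long time interval. The sequels \cite{ctp,symm,action} develop this picture mainly for environments with a common arrow.

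Opposite arrows have also been studied in statistical mechanics, where Schulman \cite{schulman} found that they can survive a weak interaction. He argued that the microscopic problem is solvable for a fixed duration and small enough coupling, and showed that it fails for two oscillators at special durations \cite{paradox}. It has been argued, on the other hand, that interactions eventually align the arrows \cite{kupervasser}, and recently that an equilibrium between oppositely oriented systems is unstable \cite{klimenko}. We know of no microscopic criterion which decides the outcome when the duration diverges at fixed coupling.

Such a criterion is derived here for any finite number of system oscillators and any stable coupling strength. The idea is to leave the boundary conditions of the system open and to ask which of them keep its response bounded as the duration grows. The answer depends on the dynamics and on the preparation of the environment only. It therefore makes precise the notion \cite{ctp} of an arrow which is present before the system receives boundary conditions.

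The tools are classical. We use the factorization theorem of Gohberg and Krein \cite{gk}, the principle that a convolution equation on a long interval is controlled by two half-line problems \cite{gf,bgs}, and the moment method for Szeg\H o-Kac limits \cite{kac,parter}. Related index criteria are known for differential equations with advanced and retarded terms \cite{hss}, for rational expectations models \cite{onatski,alsadoon} and, with space in place of time, for directional amplifiers \cite{porras,wanjura}. Our contribution is the solution of the time arrow problem by these means: the classification of the boundary conditions, the phase structure and the free energy.

Section \ref{syn} lists the results. The model and its indices are introduced in Section \ref{clho}, the long time limit is derived in Section \ref{long} and the phases are described in Section \ref{phases}. Section \ref{quant} deals with the quantum case and Section \ref{sum} is a summary. The calculation of a determinant is left to the Appendix.

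\section{Synopsis}\label{syn}
We follow $d$ system coordinates for $0\le t\le T$. The number $N$ of environment oscillators is sent to infinity first and $T$ afterwards.

In {\bf Section \ref{clho} Classical harmonic systems} the environment is eliminated. This leaves a $d\times d$ matrix $F(\omega)$, and the Green-function of Ref. \cite{arrow} is $D^r=-F^{-1}$. The model is called {\em critical} if $\det F$ has a real zero. Otherwise the Wiener-Hopf factorization of $F$ defines integers $\nu_1,\ldots,\nu_d$, the {\em arrow indices}, whose sum is
\be\label{winding}
\nu=-\frac1\pi\Bigl[\arg\det F(\omega)\Bigr]_{\omega=0}^{\omega=\infty}.
\ee
This is the order parameter. It is odd under time reversal, and under a continuous deformation it can change at a critical model only.

The main classical result is derived in {\bf Section \ref{long} Selection of the time arrow}. Boundary conditions with a bounded response exist if and only if the model is non-critical and all $|\nu_l|\le1$. If they are imposed separately at the two ends then $d+\nu$ of them must be initial and $d-\nu$ final conditions. The initial condition problem has a bounded response precisely when all $\nu_l=1$. A bounded response converges, away from the end points, to the one given by $F^{-1}$. In all other cases the response diverges with $T$.

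For $d=1$ the index is reduced to an alternating sum of signs of $\rho_+-\rho_-$ in {\bf Section \ref{phases} Phase structure}. Besides the forward and backward phases, $\nu=\pm1$, there are infinitely many phases, $\nu=\pm3,\pm5,\ldots$, in which no boundary condition works. The threshold for the coexistence of two mirror systems is found there, too.

In {\bf Section \ref{quant} Quantum systems} the system is projected on the same state at both ends, so that it has no orientation of its own. For a non-critical model its fluctuations stay bounded if and only if all $|\nu_l|\le1$. The total weight of the histories then behaves as $e^{-fT+o(T)}$ with
\be\label{free}
f=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\ln\frac{|\det F(\omega)|}{\omega^{2d}}.
\ee
In the Ohmic model of Ref. \cite{arrow} this free energy has a kink where $\nu$ jumps.

\section{Classical harmonic systems}\label{clho}
We derive the effective equation of motion and count its solutions on a half-line. The $L^2$ norm is denoted by $\|\cdot\|$, the Sobolev norm $\|x\|_{H^2}$ includes $\dot x$ and $\ddot x$, and $C$ stands for positive constants which are independent of $T\ge1$.

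\subsection{Effective equation of motion}\label{model}
The model has unit masses and the Lagrangian
\be\label{lagr}
L=\frac12\dot x^2-\frac12x\cdot Vx+j\cdot x+\sum_{n=1}^N\left(\frac12\dot y_n^2-\frac12\omega_n^2y_n^2-y_n\,g_n\cdot x\right),
\ee
where $x,g_n\in{\mathbb R}^d$ and $V$ is a real symmetric matrix. A forward mode, $\tau_n=+$, obeys $y_n(0)=\dot y_n(0)=0$, and a backward mode, $\tau_n=-$, obeys $y_n(T)=\dot y_n(T)=0$. We introduce
\be
\rho_\tau(\Omega)=\sum_{\tau_n=\tau}\frac{g_ng_n^{tr}}{2\omega_n}\delta(\Omega-\omega_n),\qquad
k_\tau(t)=2\int_0^\infty d\Omega\,\rho_\tau(\Omega)\sin\Omega t.
\ee
Solving for the $y_n$ gives
\be\label{eom}
M_Tx(t)\equiv\ddot x(t)+Vx(t)-\int_0^Tds\,k(t-s)x(s)=j(t),\qquad
k(t)=\Theta(t)k_+(t)+\Theta(-t)k_-(-t).
\ee

An infinite environment is specified by functions $\rho_\pm(\Omega)$ whose values are real, symmetric, non-negative matrices. We assume throughout that
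\be\label{hyp}
\rho_\pm\in L^2(0,\infty),\qquad k\in L^1({\mathbb R}),\qquad V-2\int_0^\infty\frac{d\Omega}\Omega(\rho_++\rho_-)>0.
\ee
The last condition is the positivity of the potential energy. It follows that $k\in L^2$ and that $\rho_\pm$ are bounded and continuous. Drude spectra and the spectra $\Omega^pe^{-\Omega/\Omega_D}$ with $p>0$ satisfy the first two conditions.

The limit $N\to\infty$ refers to any sequence of finite models for which $\int d\Omega\,\rho^N_\tau(\Omega)e^{i\Omega t}$ converges to the same integral of $\rho_\tau$, in $L^2$ on bounded time intervals. A frequency cutoff followed by Riemann sums provides such a sequence. At fixed $T$ the integral operator in Eq. \eq{eom} then converges in the Hilbert-Schmidt norm.

On the whole time axis the left hand side of Eq. \eq{eom} is multiplication by
\be\label{symbol}
F(\omega)=V-\omega^2-\hat k(\omega),\qquad\hat k(\omega)=\int dt\,e^{i\omega t}k(t).
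\ee
The matrix $F$ is symmetric, $F(-\omega)=F^*(\omega)$, and $F(0)$ is the positive matrix in Eq. \eq{hyp}. For $\omega>0$ we have
\be\label{nearfar}
F=F^n-i\pi(\rho_+-\rho_-),\qquad F^n(\omega)=V-\omega^2-\int_0^\infty dt\,[k_+(t)+k_-(t)]\cos\omega t,
\ee
so the real part $F^n$ depends on the sum $\rho_++\rho_-$ only.

\subsection{System boundary conditions}
We write $z=(x,\dot x)$ and allow any $2d$ independent linear conditions on the end points,
\be\label{bc}
c[x]\equiv Az(0)+Bz(T)=c,\qquad{\rm rank}(A,B)=2d,
\ee
with real, $T$-independent $2d\times2d$ matrices $A$ and $B$. The susceptibility is
\be
\chi_T=\sup\left\{\frac{\|x\|}{\|M_Tx\|}:\ 0\ne x\in H^2(0,T),\ c[x]=0\right\}\le\infty.
\ee
The boundary conditions are called {\em regular} if $\limsup_{T\to\infty}\chi_T<\infty$.

The Sobolev inequalities and $k\in L^1$ give
\be\label{sob}
\sup_t|z(t)|\le C\|x\|_{H^2},\qquad\|x\|_{H^2}\le C(\|x\|+\|M_Tx\|).
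\ee
By the rank condition any value $c$ is taken by a function supported near the end points whose $H^2$ norm is at most $C|c|$. Subtracting this function shows that the best constant $\tilde\chi_T$ in
\be\label{apriori}
\|x\|_{H^2}\le\tilde\chi_T\bigl(\|M_Tx\|+|c[x]|\bigr),\qquad x\in H^2(0,T),
\ee
satisfies $\chi_T\le\tilde\chi_T\le C(1+\chi_T)$. The map $(z(0),\ddot x)\mapsto(c[x],M_Tx)$ differs from the identity by a compact operator. Hence $\chi_T<\infty$ implies that Eqs. \eq{eom} and \eq{bc} have a unique solution for every $j\in L^2$ and $c$. By the norm convergence noted above, it is the limit of the solutions of the finite models.

\subsection{Arrow indices and the null-spaces}\label{null}
Let $r(\omega)=(\omega-i)/(\omega+i)$ and $(n)_+=\max(n,0)$. We need the following theorem of Gohberg and Krein \cite{gk}. Suppose that $a=1+\hat b$, where $b$ is an integrable matrix function, and that $\det a$ has no real zero. Then
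\be
a=a_-\diag(r^{n_1},\ldots,r^{n_d})\,a_+,
\ee
where $a_+^{\pm1}-1$ and $a_-^{\pm1}-1$ are Fourier transforms of integrable functions supported on $t\ge0$ and $t\le0$, respectively. The integers $n_l$ are unique up to order. The operator $\phi(t)\mapsto\phi(t)+\int_0^\infty ds\,b(t-s)\phi(s)$ on $L^2(0,\infty)$ has a null-space of dimension $\sum_l(-n_l)_+$ and a closed range of codimension $\sum_l(n_l)_+$.

The arrow indices of a non-critical model are defined by
\be\label{fact}
-\frac{F(\omega)}{1+\omega^2}=1-\frac{1+V-\hat k(\omega)}{1+\omega^2}=a_-\diag(r^{-\nu_1},\ldots,r^{-\nu_d})\,a_+.
\ee
The winding number of the determinant of this equation gives Eq. \eq{winding}. Since $F(0)>0$ and $F\sim-\omega^2$ at infinity, $\nu$ has the parity of $d$. Time reversal exchanges $\rho_+$ and $\rho_-$ and replaces $F(\omega)$ by $F(-\omega)$. Transposing Eq. \eq{fact} and using $r(-\omega)=1/r(\omega)$ we obtain a factorization of the same type for $F(-\omega)$. It shows that time reversal acts as $\nu_l\to-\nu_l$.

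The indices count free motions attached to an end point. Let $\cN_i$ be the space of $H^2$ solutions of the source-free Eq. \eq{eom} with $[0,T]$ replaced by $[0,\infty)$. Let $\cN_f$ be the same space for $(-\infty,0]$. No boundary condition is imposed, and the subspaces with $z(0)=0$ are called $\cN_i^0$ and $\cN_f^0$. Then
\bea\label{dims}
\dim\cN_i=\sum_l(1+\nu_l)_+,&\qquad&\dim\cN_i^0=\sum_l(\nu_l-1)_+,\nn
\dim\cN_f=\sum_l(1-\nu_l)_+,&\qquad&\dim\cN_f^0=\sum_l(-\nu_l-1)_+.
\eea

To see this, let $R$ be the convolution with $\Theta(t)te^{-t}$, the retarded inverse of $(1+\partial_t)^2$. It maps $L^2(0,\infty)$ bijectively onto the $H^2$ functions with $z(0)=0$. The substitution $x=R\phi$ turns the equation of motion on $[0,\infty)$ into the operator of the theorem with
\be\label{shifted}
a(\omega)=\frac{F(\omega)}{(1-i\omega)^2}=a_-\diag(r^{1-\nu_1},\ldots,r^{1-\nu_d})\,a_+.
\ee
Its null-space gives $\dim\cN_i^0$. Test functions are dense among the $H^2$ functions with $z(0)=0$, and $k$ is a real symmetric matrix. Hence $v\in L^2(0,\infty)$ is orthogonal to the range precisely when
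\be
\ddot v(t)+Vv(t)-\int_0^\infty ds\,k(s-t)v(s)=0,\qquad t>0,
\ee
in the sense of distributions. Such a $v$ lies in $H^2$, and the equation says that $v(-t)$ belongs to $\cN_f$. This gives $\dim\cN_f$. The two other dimensions follow by time reversal.

\section{Selection of the time arrow}\label{long}
The two ends of a long interval decouple, and the boundary conditions have to fix the free motions attached to either end. We turn this picture into a criterion and then discuss causality.

\subsection{Criterion}\label{crit}
Denote by $z_u$ the pair $(u,\dot u)$ and define, for a non-critical model,
\be
\Phi:\cN_i\oplus\cN_f\to{\mathbb R}^{2d},\quad\Phi(u,v)=Az_u(0)+Bz_v(0),\qquad
G(t)=\int\frac{d\omega}{2\pi}e^{-i\omega t}F^{-1}(\omega).
\ee
Rates of divergence will be given under the additional assumption
\be\label{expo}
e^{\mu|t|}k\in L^1,\qquad\det F(\omega)\ne0\quad{\rm for}\quad|\Im\omega|\le\mu,
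\ee
which holds with some $\mu>0$ for every non-critical model with exponentially decaying memory.

\medskip\noindent{\bf Theorem 1.} {\em The conditions \eq{bc} are regular if and only if the model is non-critical and $\Phi$ is injective. In that case the solution satisfies, for large $T$,
\be\label{bulk}
\left|x(t)-\int_0^Tds\,G(t-s)j(s)\right|\le\varepsilon\bigl(\min(t,T-t)\bigr)\,(\|j\|+|c|),
\ee
where $\varepsilon(s)$ is independent of $T$ and tends to zero as $s\to\infty$. In every other case $\chi_T\to\infty$. If \eq{expo} holds and $\Phi$ is not injective then $\chi_T\ge e^{\mu T}/C$ for all large $T$.}
\medskip

Three consequences follow from Eqs. \eq{dims}, which give
\be
\dim\cN_i+\dim\cN_f=2d+\sum_l(|\nu_l|-1)_+.
\ee

(i) {\em A non-critical model admits regular boundary conditions if and only if all $|\nu_l|\le1$.} If some $|\nu_l|>1$, the domain of $\Phi$ is too large. If all $|\nu_l|\le1$ then $\cN_i^0=\cN_f^0=0$, $\dim\cN_i=d+\nu$ and $\dim\cN_f=d-\nu$. One can then choose $d+\nu$ linear forms of $z(0)$ which are independent on $\cN_i$, and $d-\nu$ forms of $z(T)$ which are independent on $\cN_f$.

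(ii) {\em If regular conditions consist of $p$ initial and $2d-p$ final conditions, then $p=d+\nu$.} Indeed, injectivity requires $p\ge d+\nu$ and $2d-p\ge d-\nu$.

(iii) {\em The initial condition problem is regular if and only if the model is non-critical with all $\nu_l=1$.} For $A=1$, $B=0$ injectivity means $\cN_i^0=\cN_f=0$. The final condition problem requires in the same way all $\nu_l=-1$.

Regularity survives small perturbations uniformly in time. Let $\chi_T\le\chi$, replace $k$ by the kernel $k^N$ of a finite environment, and add an anharmonic system force which vanishes at $x=0$ and has Lipschitz constant $\ell$. If $\delta=\ell+\int_{-T}^Tdt\,|k^N-k|<1/\chi$, the contraction principle gives a unique solution with $c=0$, and $\|x\|\le\chi\|j\|/(1-\chi\delta)$.

\subsection{Derivation}\label{deriv}
We start with necessity. Suppose that $F(\omega_*)e=0$ for a real $\omega_*$ and a vector $e\ne0$. Take $x(t)=\varphi(t/T)\exp(-i\omega_*t)e$ with a smooth $\varphi\ne0$ supported in $(0,1)$. Complex trial functions are allowed since $M_T$ is real. Then $c[x]=0$ and $\|x\|^2$ is proportional to $T$, while
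\be
\|M_Tx\|^2\le T\int\frac{dy}{2\pi}\left|F\left(\omega_*+\frac yT\right)e\right|^2|\hat\varphi(y)|^2=o(T).
\ee
Thus $\chi_T\to\infty$ for a critical model.

Suppose next that $\Phi(u,v)=0$ with $(u,v)\ne0$, and take $x(t)=u(t)+v(t-T)$. We have $\|x\|^2\to\|u\|^2+\|v\|^2>0$ and
\be
M_Tx(t)=\int_T^\infty ds\,k(t-s)u(s)+\int_{-\infty}^0ds\,k(t-s)v(s-T),\qquad c[x]=Az_v(-T)+Bz_u(T).
\ee
Therefore
\be\label{resid}
\|M_Tx\|+|c[x]|\le C\bigl(\|u\|_{H^2(T,\infty)}+\|v\|_{H^2(-\infty,-T)}\bigr)\to0,
\ee
and both $\tilde\chi_T$ and $\chi_T$ diverge.

The rest is based on one identity. For a non-critical model $F^{-1}$ is bounded and $\ord{\omega^{-2}}$. Hence $G,\dot G\in L^2$ and the convolution with $G$ is bounded on $L^2$. Moreover $\ddot G=\delta(t)-VG+k*G$, so $G$ is in $H^2$ on both half-lines and $G,\dot G$ vanish at infinity. Extend $x\in H^2(0,T)$ and $M_Tx$ by zero outside $[0,T]$, and let $q$ be the restriction of $k*x$ to the complement of $[0,T]$. Applying $\partial_t^2+V-k*$ to the extended $x$ and convolving with $G$ we find
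\be\label{ident}
x(t)=(G*M_Tx)(t)+G(t)\dot x(0)+\dot G(t)x(0)-G(t-T)\dot x(T)-\dot G(t-T)x(T)-(G*q)(t).
\ee

Assume now that $\Phi$ is injective but the conditions are not regular. Then there are $T_n\to\infty$ and $x_n$ with $\|x_n\|_{H^2}=1$, $\|M_{T_n}x_n\|\to0$ and $c[x_n]\to0$. Along a subsequence $x_n(t)\to u(t)$ and $x_n(T_n+t)\to v(t)$, weakly in $L^2$ on the respective half-lines and weakly in $H^2$ on their bounded subintervals. On the latter the convergence also holds in $C^1$, by compactness of the embedding.

Since $k\in L^2$, the memory integrals converge pointwise and boundedly. Thus $u\in\cN_i$, $v\in\cN_f$ and $\Phi(u,v)=\lim c[x_n]=0$, which forces $u=v=0$. It follows that the end point values of $x_n$ and $\dot x_n$ tend to zero. For any $S>0$ we also have
\be
\|q_n\|\le\|k\|_{L^1}\|x_n\|_{L^2([0,S]\cup[T_n-S,T_n])}+\int_{|t|\ge S}dt\,|k(t)|,
\ee
and letting first $n$ and then $S$ diverge gives $\|q_n\|\to0$. Every term on the right of Eq. \eq{ident} tends to zero in $L^2$, so $\|x_n\|\to0$. By Eq. \eq{sob} this contradicts $\|x_n\|_{H^2}=1$, and sufficiency is proved.

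For regular conditions Eqs. \eq{sob} and \eq{apriori} bound $|z(0)|$, $|z(T)|$ and $\|q\|$ by $C(\|j\|+|c|)$. Since $q$ vanishes on $[0,T]$, Eq. \eq{ident} yields Eq. \eq{bulk} with
\be
\varepsilon(s)=C\sup_{|t|\ge s}\bigl(|G(t)|+|\dot G(t)|\bigr)+C\|G\|_{L^2(|t|\ge s)}.
\ee

Finally, assume \eq{expo}. A shift of the contour shows that $e^{\mu t}G$ has the Fourier transform $F^{-1}(\omega-i\mu)$, again bounded and $\ord{\omega^{-2}}$. For $u\in\cN_i$ the identity \eq{ident} reads $u=G\dot u(0)+\dot Gu(0)-G*q$, with $q\in L^2$ supported on $t\le0$. Multiplication by $e^{\mu t}$ gives $e^{\mu t}u\in L^2$, and the equation of motion then gives $e^{\mu t}\ddot u\in L^2$. Hence
\be\label{decay}
\|u\|_{H^2(T,\infty)}\le Ce^{-\mu T}.
\ee
The same argument applies to $\cN_f$, and Eq. \eq{resid} completes the proof.

\subsection{Causality}\label{caus}
{\em In a model which admits regular boundary conditions, $G(t)$ vanishes for $t<0$ if and only if $\rho_-=0$.}

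One direction is the familiar passivity argument \cite{flo}. For $\rho_-=0$ and $\Im\omega>0$,
\be\label{passive}
F(\omega)=V-\omega^2-\int_0^\infty d\Omega\,\frac{2\Omega\rho_+(\Omega)}{\Omega^2-\omega^2},\qquad
\Im\,e^\dagger Fe=-\Im(\omega^2)\left[|e|^2+\int_0^\infty d\Omega\,\frac{2\Omega\,e^\dagger\rho_+e}{|\Omega^2-\omega^2|^2}\right].
\ee
Thus $F$ is invertible off the imaginary axis, and on that axis $F\ge F(0)>0$. For a non-critical model $F^{-1}$ is therefore analytic in the upper half-plane and continuous up to the real axis, and $G$ is retarded. The function \eq{shifted} is then itself a factor $a_+$, so all $\nu_l=1$. In particular the poles in the upper half-plane reported in Refs. \cite{arrow,ctp} for a purely forward environment cannot occur when the potential energy is positive.

Conversely, let $G$ be retarded. The inverse of the function $a$ in Eq. \eq{shifted} is the transform of $(1+\partial_t)^2G$, which is supported on $t\ge0$. Since $\nu_l\le1$, the product $\diag(r^{1-\nu_l})a_+a^{-1}=a_-^{-1}$ is also a transform supported on $t\ge0$. Hence $a_-=1$. Then $a$ and $F=(1-i\omega)^2a$ have the same support property, so $k(t)=0$ for $t<0$ and $\rho_-=0$.

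A strictly retarded response is thus lost with the first backward modes, whereas the index $\nu$ is stable against perturbations of $k$ which are small in $L^1$.

\section{Phase structure}\label{phases}
The indices are now evaluated, first for one and then for two system oscillators.

\subsection{Forward and backward phases}\label{single}
Let $d=1$. Suppose that $F^n$ has finitely many positive zeros, $\varpi_1<\cdots<\varpi_{2n+1}$, and changes sign at each. Their number is odd because $F^n(0)>0$ and $F^n\to-\infty$. The model is critical precisely when $\rho_+=\rho_-$ at one of them. Otherwise
\be\label{sumrule}
\nu=\sum_{p=1}^{2n+1}(-1)^{p+1}\sign[\rho_+(\varpi_p)-\rho_-(\varpi_p)].
\ee
In fact, the curve $F(\omega)$ passes from the right to the left half-plane at odd $p$ and returns at even $p$. By Eq. \eq{nearfar} it does so below the origin if $\rho_+>\rho_-$. The passage then contributes $-\pi$ to the change of $\arg F$ for odd $p$ and $\pi$ for even $p$. The signs are reversed for a passage above the origin.

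If $\rho_+-\rho_-$ has a definite sign then $\nu$ is that sign, which confirms the rule proposed in Ref. \cite{arrow}. For the Ohmic model used there we write
\be\label{drude}
\rho_\tau(\Omega)=\frac{\kappa_\tau\Omega_\tau\Omega}{\pi(\Omega_\tau^2+\Omega^2)},\qquad
F(\omega)=V-\omega^2-\frac{\kappa_+\Omega_+}{\Omega_+-i\omega}-\frac{\kappa_-\Omega_-}{\Omega_-+i\omega},
\ee
with $\kappa_++\kappa_-<V$. The function $F^n=V-\omega^2-\sum_\tau\kappa_\tau\Omega_\tau^2/(\Omega_\tau^2+\omega^2)$ is concave in $\omega^2$ and has a single positive zero $\varpi$. For all couplings and cutoffs this model has just two phases, $\nu=\pm1$, separated by the critical surface $\rho_+(\varpi)=\rho_-(\varpi)$.

\subsection{Phases without time arrow}\label{noarrow}
Consider a spectral line of weight $g^2>0$ and width $\gamma>0$,
\be\label{line}
\rho^{line}(\Omega)=\frac1\pi\frac{g^2\gamma\Omega}{(\Omega_1^2-\Omega^2)^2+\gamma^2\Omega^2}.
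\ee
Take it as the backward environment, together with a forward Drude bath, $\kappa_+>0$. Then
\be
F(\omega)=V-\omega^2-\frac{\kappa_+\Omega_+}{\Omega_+-i\omega}-\frac{g^2}{\Omega_1^2-\omega^2+i\gamma\omega},\qquad\kappa_++\frac{g^2}{\Omega_1^2}<V.
\ee
The numerator of $F$ has degree five. At $\gamma=0$ it has no zero in the upper half-plane, by Eq. \eq{passive} with a discrete line added to $\rho_+$. It has no real zero either: it does not vanish at $0$ or $\pm\Omega_1$, and $\Im F\ne0$ elsewhere on the real axis. All five zeros therefore remain in the lower half-plane for small $\gamma>0$. There is one pole below and there are two above the real axis. A zero below the axis or a pole above it adds $1/2$ to $\nu$, and a pole below subtracts $1/2$. Thus
\be
\nu=\frac52-\frac12+1=3.
\ee

The formal Green-function $F^{-1}$ of this model is retarded and damped. Nevertheless, by Theorem 1 the response grows exponentially with $T$ for every choice of the conditions \eq{bc}. This happens for arbitrarily small $g$ and any detuning, provided that the line is narrow enough. Neither the poles of the Green-function nor the sign of $\rho_+-\rho_-$ at the system frequency suffices to decide the time arrow.

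{\em Every odd integer occurs as $\nu$, at arbitrarily weak coupling.} Let $\rho=\rho_++\rho_-$ be a sum of $n$ lines \eq{line} with distinct frequencies $\Omega_l$ and $\sum_lg^2/\Omega_l^2<V$. With $s=\omega^2$,
\be
F^n=V-s-\sum_{l=1}^n\frac{g^2(\Omega_l^2-s)}{(\Omega_l^2-s)^2+\gamma^2s}.
\ee
At $\gamma=0$ this function is positive at $s=0$ and just above each $\Omega_l^2$. It is negative just below each $\Omega_l^2$ and for large $s$. These $2n+2$ alternating signs persist for small $\gamma$. The numerator has degree $2n+1$ in $s$, so there are exactly $2n+1$ zeros, all positive and simple.

Now put $\rho_\pm=\rho/2\pm\delta\rho$, where $\delta\rho$ is small, smooth and compactly supported in $\Omega>0$. The conditions \eq{hyp} hold, $F^n$ is unchanged, and the signs of $\delta\rho(\varpi_p)$ are at our disposal. Eq. \eq{sumrule} gives all odd $\nu$ with $|\nu|\le2n+1$.

All these models have the same $\rho_++\rho_-$, that is, the same decoherence kernel. The balanced model $\rho_+=\rho_-$, the reversible decoherence of Ref. \cite{arrow}, is here a point where $2n+2$ phases meet. A balanced model is in fact critical for any $d$, because its $F$ is real and symmetric, positive at $\omega=0$ and negative at large $\omega$.

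\subsection{Coexistence of opposite time arrows}\label{mirror}
Take a non-critical oscillator with a purely forward environment and the function $F_1(\omega)$. Couple it to its time reversed copy by the potential $\lambda x_1x_2$, with $|\lambda|<F_1(0)$ for stability. This is a harmonic version of Schulman's problem \cite{schulman,paradox}, with
\be
F(\omega)=\begin{pmatrix}F_1(\omega)&\lambda\cr\lambda&F_1^*(\omega)\end{pmatrix},\qquad
\lambda_c=\min_{\omega\in{\mathbb R}}|F_1(\omega)|>0.
\ee
{\em For $|\lambda|<\lambda_c$ initial conditions for $x_1$ and final conditions for $x_2$ give a unique solution for every $T$, and $\chi_T\le1/(\lambda_c-|\lambda|)$. For $|\lambda|\ge\lambda_c$ no boundary conditions are regular.}

At $\lambda=0$ the solution is the convolution of the source with a retarded and an advanced Green-function, according to Section \ref{caus}. Both have norm $1/\lambda_c$ on $L^2$. Hence $\|M_Tx\|\ge(\lambda_c-|\lambda|)\|x\|$ whenever $c[x]=0$, which is the usual small gain estimate. For $|\lambda|\ge\lambda_c$ the determinant $|F_1|^2-\lambda^2$ has a real zero and Theorem 1 applies. The second range is not empty for a weak Drude bath, because $\lambda_c\le|F_1(\varpi)|=\pi\rho_+(\varpi)<F_1(0)$.

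\section{Quantum systems}\label{quant}
To speak of a phase transition one needs a partition function, and to speak of an induced arrow the system should be treated alike at both ends. Both are achieved in the two-time formulation of quantum mechanics \cite{abl,gmh}, whose use for opposite arrows was suggested in Ref. \cite{paradox}.

\subsection{Two-time ensemble}\label{ensemble}
Let $\Pi_s$, $\Pi_+$ and $\Pi_-$ project on the ground states of the decoupled system, forward modes and backward modes. For finite $N$ and $j=0$ we define
\be
Z_T^N=\Tr\left[\Pi_s\Pi_-\,U(T)\,\Pi_s\Pi_+\,U^\dagger(T)\right],
\ee
where $U$ is the time evolution operator. This is the sum of the transition probabilities over the unspecified initial states of the backward modes and final states of the forward modes. It equals one in the absence of coupling.

Describe the environment by the amplitudes $\eta_\tau=(\alpha_n,\beta_n)_{\tau_n=\tau}$, where
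\be\label{ampl}
y_n=\alpha_n\cos\omega_nt+\frac{\beta_n}{\omega_n}\sin\omega_nt,\qquad
\dot y_n=-\omega_n\alpha_n\sin\omega_nt+\beta_n\cos\omega_nt.
\ee
Weyl symbols follow the classical flow under a quadratic Hamiltonian, and the trace of a product is the phase space integral of the symbols. Therefore
\be\label{wigner}
Z_T^N=(2\pi\hbar)^d\int dX\,w_s(z(0))\,w_s(z(T))\,w_+(\eta_+(0))\,w_-(\eta_-(T)),
\ee
where $X=(z(0),\eta_+(0),\eta_-(0))$ labels the classical trajectories. The $w$ are the normalized Gaussian Wigner functions, in particular $w_\tau\propto\exp[-\sum_n(\omega_n\alpha_n^2+\beta_n^2/\omega_n)/\hbar]$. The unprojected modes cause no difficulty: one inserts $e^{-s\hat n}$, with $\hat n$ their number operator, and lets $s\to0$ by monotone convergence on both sides.

We denote by $\la\cdots\ra_N$ the average with the normalized integrand of Eq. \eq{wigner}. These are the Closed Time Path averages of $x=(x^++x^-)/2$, since half the anticommutator with $x$ multiplies a Weyl symbol by $x$. If the integral diverges there is no ensemble, and we count the fluctuations as infinite.

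\medskip\noindent{\bf Theorem 2.} {\em Let the model be non-critical.

(a) If all $|\nu_l|\le1$ then for large $T$ the limits of $Z_T^N$ and $\la|x(t)|^2\ra_N$ as $N\to\infty$ exist. The second is bounded uniformly in $t$ and $T$. The first, $Z_T$, satisfies $-\lim_{T\to\infty}T^{-1}\ln Z_T=f$, with $f$ given by Eq. \eq{free}.

(b) If some $\nu_l>1$ then there is a $t_0$ such that $\liminf_N\la|x(t_0)|^2\ra_N\to\infty$ as $T\to\infty$. Under \eq{expo} this quantity is at least $e^{2\mu T}/C$ for large $T$. If some $\nu_l<-1$ the same holds at the time $T-t_0$.}
\medskip

The two parts are derived in the next two subsections. Both use the evolution of the backward amplitudes, $\eta_-(T)=\eta_-(0)+Qx$, and their free motion $P\eta_-$, where
\be
(Qx)_n=\int dt\,g_n\cdot x(t)\left(\frac{\sin\omega_nt}{\omega_n},-\cos\omega_nt\right),\qquad
P\eta_-(t)=\sum_{\tau_n=-}g_n\left(\alpha_n\cos\omega_nt+\frac{\beta_n}{\omega_n}\sin\omega_nt\right).
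\ee
Here $x$ is extended by zero outside $[0,T]$. One has $PQ=-K_-$, where $K_-$ is the operator with the odd kernel $k_-(t-s)$. Let $M^r_T$ be the operator \eq{eom} with the fully retarded kernel $\Theta(t)[k_+(t)+k_-(t)]$. Then
\be\label{retarded}
M_T=M_T^r+K_-,\qquad M_T^rx=-P\eta_-(0)\quad{\rm if}\quad\eta_+(0)=0.
\ee

\subsection{Free energy}\label{freeen}
Let all $|\nu_l|\le1$. Choose regular conditions \eq{bc}, which serve only as coordinates, and change the variables in Eq. \eq{wigner} from $X$ to $(c,\eta_+(0),\eta_-(T))$. It is shown in the Appendix that for large $T$ the Jacobian has a limit $\Delta_T\ne0$ as $N\to\infty$, and that
\be\label{jacasym}
\lim_{T\to\infty}\frac1T\ln|\Delta_T|=f.
\ee

In the new variables $\eta_+(0)$ and $\eta_-(T)$ are independent Gaussians, and we write $E$ for their average. The system obeys $M_Tx=\xi$ and $c[x]=c$, where $\xi$ is the force of the free environment motion with these amplitudes,
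\be
E[\xi(t)\xi^{tr}(s)]=\hbar\int_0^\infty d\Omega\,[\rho^N_+(\Omega)+\rho^N_-(\Omega)]\cos\Omega(t-s).
\ee
This covariance converges in the Hilbert-Schmidt norm on $[0,T]$ to an operator bounded by $\pi\hbar\sup|\rho_++\rho_-|$. The vectors $z(t)$ are linear functionals of $(c,\xi)\in{\mathbb R}^{2d}\oplus L^2$. They converge in norm as $N\to\infty$, and by Eqs. \eq{sob} and \eq{apriori} the limits are bounded uniformly in $t$ and $T$. Hence the joint Gaussian distribution of $z(0)$, $z(t)$ and $z(T)$ converges, and in the limit
\be\label{moments}
E|z(t)|^2\le C(1+|c|^2).
\ee

Eq. \eq{bc} implies $w_s(z(0))w_s(z(T))\le Ce^{-|c|^2/C}$. Dominated convergence then gives
\be
Z_T=\frac{(2\pi\hbar)^d}{|\Delta_T|}J_T,\qquad J_T=\int dc\,E[w_s(z(0))w_s(z(T))]\le C.
\ee
Jensen's inequality and Eq. \eq{moments}, used for $|c|\le1$, give $J_T\ge1/C$. Thus the free energy follows from Eq. \eq{jacasym}. The limit of $\la|x(t)|^2\ra_N$ exists for the same reason and is at most $CJ_T^{-1}\int dc\,e^{-|c|^2/C}(1+|c|^2)$. This proves part (a).

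We apply the result to the model \eq{drude} with $\Omega_\pm=\Omega_D$. We keep $\kappa=\kappa_++\kappa_->0$ fixed and vary $h=\kappa_+-\kappa_-$, so that $\nu=\sign h$. The zeros $\omega_p$ of $F$ solve
\be
(V-\omega^2)(\Omega_D^2+\omega^2)-\kappa\Omega_D^2=ih\Omega_D\omega.
\ee
At $h=0$ they are simple and lie at $\pm\varpi$ and $\pm i\vartheta$, where $\varpi,\vartheta>0$ and
\be
\varpi^2-\vartheta^2=V-\Omega_D^2,\qquad\varpi^2+\vartheta^2=\Lambda\equiv\sqrt{(V+\Omega_D^2)^2-4\kappa\Omega_D^2}.
\ee
To first order in $h$ the two real zeros move by $-ih\Omega_D/(2\Lambda)$ and the two imaginary ones by the opposite amount. Symmetric integration gives $\int\frac{d\omega}{2\pi}\ln|1-\omega_p/\omega|=|\Im\omega_p|/2$. Therefore, for $h\ne0$,
\be\label{kink}
f=\frac12\sum_{p=1}^4|\Im\omega_p|-\Omega_D=\vartheta-\Omega_D+\frac{\Omega_D}{2\Lambda}|h|+\ord{h^2}.
\ee
The parameter $h$ is odd under time reversal, and $\partial f/\partial h$ tends to $\pm\Omega_D/(2\Lambda)$ as $h\to0^\pm$, like the magnetization of a ferromagnet when the field is removed. At the same point $\nu$ jumps and the relaxation time, asymptotically $2\Lambda/(\Omega_D|h|)$, diverges.

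\subsection{Diverging fluctuations}\label{fluct}
Let some $\nu_l>1$. By Eqs. \eq{dims} there are a real $u\in\cN_i^0$ and a time $t_0$ with $u(t_0)\ne0$. Write the integrand of Eq. \eq{wigner} as a constant times $e^{-I(X)/2}$, with a non-negative quadratic form $I$. The Cauchy-Schwarz inequality gives, for any $X\ne0$ and its trajectory $x_X$,
\be\label{cs}
\la|x(t_0)|^2\ra_N\ge\frac{|x_X(t_0)|^2}{I(X)}.
\ee

We choose $X$ so that $x_X$ imitates $u$. Fix $T>t_0$, let $u_S$ be the restriction of $u$ to $[0,S]$ with $S>T$, and take $z(0)=0$, $\eta_+(0)=0$ and $\eta_-(0)=-Qu_S$. By Eq. \eq{retarded},
\be
M_T^rx_X(t)=-\int_0^Sds\,k_-^N(t-s)u(s).
\ee
This is a Volterra equation, whose solution depends continuously on the kernel and the source in $L^2$. As $N\to\infty$ and then $S\to\infty$ it becomes the equation obeyed by $u$. Hence $x_X\to u$ in $H^2(0,T)$.

The final amplitudes are $\eta_-(T)=Q\psi$, where $\psi=x_X-u_S$ and $x_X$ is set to zero beyond $T$. Their contribution to $I$ is
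\be
\frac2\hbar\sum_{\tau_n=-}\frac{|g_n\cdot\hat\psi(\omega_n)|^2}{\omega_n}
=\frac4\hbar\int dt\,ds\,\psi(t)\cdot\left[\int_0^\infty d\Omega\,\rho_-^N(\Omega)\cos\Omega(t-s)\right]\psi(s).
\ee
At fixed $S$ this converges as $N\to\infty$, and the limit is at most $C\|\psi\|^2$ because $\rho_-$ is bounded. As $S\to\infty$ the norm $\|\psi\|$ tends to $\|u\|_{L^2(T,\infty)}$. The only other contribution to $I$ comes from $z(T)\to z_u(T)$. Eq. \eq{cs} thus yields
\be
\liminf_{N\to\infty}\la|x(t_0)|^2\ra_N\ge\frac{|u(t_0)|^2}{C\|u\|^2_{H^2(T,\infty)}}.
\ee
The right hand side diverges with $T$, and Eq. \eq{decay} gives the rate. The case $\nu_l<-1$ follows by time reversal. This proves part (b).

\section{Summary}\label{sum}
The time arrow which a harmonic environment induces in a finite system is described by the Wiener-Hopf indices of the inverse Green-function. For a non-critical model a single condition, $|\nu_l|\le1$, decides both whether classical boundary conditions with a bounded response exist and whether the fluctuations of the quantum two-time ensemble stay bounded. When it holds, the Green-function of Ref. \cite{arrow} is the true long time limit for regular conditions, and the sum of the indices divides these conditions between the past and the future. When it fails, that Green-function may look causal and damped although the response of the underlying problem diverges.

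The analogy with phase transitions proposed in Ref. \cite{arrow} becomes an exact statement for the competition of the two arrows. There is a quantized order parameter, a free energy with a kink and a diverging relaxation time. The time reversal invariant environment lies on the phase boundary.

The classification requires a finite harmonic system and an integrable memory kernel, which excludes isolated spectral lines and sharp cutoffs. Anharmonic forces were controlled only classically and for a small Lipschitz constant. We have not determined the free energy at criticality or in the phases with some $|\nu_l|>1$. The extension to interacting field theories remains open.

\appendix
\section{Jacobian of the two-time problem}
The Jacobian is written as a functional determinant in Section \ref{appdet}, and Eq. \eq{jacasym} is derived in Section \ref{applim}. The boundary conditions are regular, and $T$ is large enough for $\tilde\chi_T\le C$.

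\subsection{Finite $T$}\label{appdet}
The change of variables leaves $\eta_+(0)$ untouched, so we may set it to zero. The Jacobian $\Delta_T^N$ is then the determinant of the map $(z(0),\eta_-(0))\mapsto(c[x],\eta_-(0)+Qx)$, with $x$ given by Eq. \eq{retarded}.

We parameterize a trajectory by $\zeta=z(0)$ and $\phi=(1+\partial_t)^2x$. Then $x$ is the sum of $R\phi$ and a combination of $e^{-t}$ and $te^{-t}$ fixed by $\zeta$. The norms $\|x\|_{H^2}$ and $|\zeta|+\|\phi\|$ are equivalent uniformly in $T$. On ${\mathbb R}^{2d}\oplus L^2(0,T)$ define
\be
\cM(\zeta,\phi)=(c[x],M_Tx),\qquad\cM^r(\zeta,\phi)=(\zeta,M_T^rx).
\ee
Both differ from the identity by Hilbert-Schmidt operators. The operator $\cM^r-1$ is block triangular, with zero and a Volterra operator on the diagonal, and has no non-zero eigenvalue. Hence $\cM^r$ is invertible and $\dett\cM^r=1$, where $\dett(1+Y)=\det[(1+Y)e^{-Y}]$ is the regularized determinant \cite{simon}.

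At finite $N$, Eq. \eq{retarded} and $PQ=-K_-$ give $\cM-\cM^r={\cal P}{\cal Q}$ with
\be
{\cal Q}(\zeta,\phi)=(c[x]-\zeta,Qx),\qquad{\cal P}(\zeta,\eta)=(\zeta,-P\eta).
\ee
The map which defines the Jacobian is $1+{\cal Q}(\cM^r)^{-1}{\cal P}$. Moving ${\cal P}$ to the left under the determinant we find
\be\label{jac}
\Delta_T^N=\det\left[\cM(\cM^r)^{-1}\right]=e^{\Tr(\cM-\cM^r)}\dett\cM.
\ee
The second step is the identity $\det[\cM(\cM^r)^{-1}]=e^{\Tr(\cM-\cM^r)}\dett\cM/\dett\cM^r$, which is evident for matrices and extends by continuity. The trace is
\be\label{trace}
\Tr(\cM-\cM^r)=\tr\frac{\partial c}{\partial\zeta}-2d+\Tr K_-R
=\ord1-\int_0^Tdt\,(T-t)\,te^{-t}\tr k_-(t),
\ee
where the $\ord1$ term is independent of $N$ and bounded in $T$.

The function $\dett$ is continuous in the Hilbert-Schmidt norm and vanishes only for non-invertible operators. Thus $\Delta^N_T$ converges to a limit $\Delta_T\ne0$. It is given by the last expression in Eq. \eq{jac}, with the kernels of the infinite environment and the trace \eq{trace}.

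\subsection{Diverging $T$}\label{applim}
We write the function \eq{shifted} as $a=1+\hat b$, where
\be
\hat b=-\frac2{1-i\omega}+\frac{1+V-\hat k}{(1-i\omega)^2},\qquad b\in L^1\cap L^2.
\ee
Integration gives
\be\label{trb}
\int\frac{d\omega}{2\pi}\Re\tr\hat b=-d-\theta,\qquad\theta=\int_0^\infty dt\,te^{-t}\tr k_-(t),
\ee
and the trace \eq{trace} is $-\theta T+\ord1$.

Let $W(\hat b)$ be the operator with the kernel $b(t-s)$ on $[0,T]$, extended by zero to ${\mathbb R}^{2d}$. The operator $Y=\cM-1$ differs from $W(\hat b)$ by the rows and columns belonging to ${\mathbb R}^{2d}$, and by the action of $k$ on the tail of $R\phi$ beyond $T$. This tail is a combination of $e^{-t}$ and $te^{-t}$. The difference has bounded rank and norm, so $\|Y-W(\hat b)\|_{HS}\le C$.

For $b_1,b_2\in L^1\cap L^2$ we have $\|W(\hat b_1)\|^2_{HS}\le T\|b_1\|^2$, with the Frobenius norm for the matrices, and
\bea\label{algebra}
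\|W(\hat b_1)W(\hat b_2)-W(\hat b_1\hat b_2)\|_{HS}^2&\le&\|b_1\|_{L^1}^2\int dt\,\min(|t|,T)\,|b_2(t)|^2=o(T),\nn
\frac1T\Tr W(\hat b_1)W(\hat b_2)&=&\int_{-T}^Tdt\left(1-\frac{|t|}T\right)\tr b_1(t)b_2(-t)\to\int\frac{d\omega}{2\pi}\tr\hat b_1\hat b_2.
\eea
The first integral is the squared Hilbert-Schmidt norm of the part of the convolution with $b_2$ which leads from $[0,T]$ to its complement.

Put $H=\cM^\dagger\cM-1=Y+Y^\dagger+Y^\dagger Y$ and $\sigma=a^\dagger a-1$. By induction the first line of Eqs. \eq{algebra} gives $\|H^n-W(\sigma^n)\|_{HS}=o(\sqrt T)$ for $n\ge1$. The second line and the Cauchy-Schwarz inequality then give
\be\label{mom}
\frac1T\Tr H^n\to\int\frac{d\omega}{2\pi}\tr\sigma^n\quad(n\ge2),\qquad
\frac1T\Tr Y^\dagger Y\to\int\frac{d\omega}{2\pi}\tr\hat b^\dagger\hat b.
\ee

Regularity enters at this point. By Eq. \eq{apriori} both $\cM$ and $\cM^{-1}$ are bounded uniformly in $T$. The spectra of $H$ and of all $\sigma(\omega)$ therefore lie in a fixed compact subinterval of $(-1,\infty)$. On it the continuous function $[\ln(1+y)-y]/y^2$ can be approximated by a polynomial with any uniform error $\delta$. The resulting error in $\Tr[\ln(1+H)-H]$ is at most $\delta\Tr H^2\le C\delta T$, and the error in the corresponding frequency integral is at most $C\delta$. Hence the first limit in Eq. \eq{mom} remains valid with $\ln(1+y)-y$ in place of $y^n$.

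The product rule of $\dett$ reads $2\ln|\dett\cM|=\Tr[\ln(1+H)-H]+\Tr Y^\dagger Y$, and we obtain
\be
\lim_{T\to\infty}\frac1T\ln|\dett\cM|=\int\frac{d\omega}{2\pi}\left[\ln|\det a|-\Re\tr\hat b\right].
\ee
When this is combined with Eqs. \eq{jac}-\eq{trb}, the constant $\theta$ cancels and
\be
\lim_{T\to\infty}\frac1T\ln|\Delta_T|=d+\int\frac{d\omega}{2\pi}\ln\frac{|\det F|}{(1+\omega^2)^d}.
\ee
Since $\int\frac{d\omega}{2\pi}\ln(1+\omega^{-2})=1$, the right hand side is the free energy \eq{free}.

\end{document}
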